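\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[2]{\lVert#1\rVert_{#2}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{sett}{Standing Hypotheses}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title[Determining form for subcritical SQG by contraction]
{The determining form for the subcritical surface quasi-geostrophic equation by a contraction argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

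\begin{document}

\begin{abstract}
Jolly, Martinez, Sadigov and Titi proved that the trajectories on the global attractor of the subcritical surface quasi-geostrophic (SQG) equation are the steady states of an ordinary differential equation with Lipschitz vector field, known as a determining form. We give a short proof of their theorem. The lifting map on which the construction rests is obtained from the Banach fixed point theorem, and one inequality gives its existence, its size and its Lipschitz constant. Fourier series take the place of De Giorgi iteration, Littlewood--Paley theory, $L^p$ estimates and compactness arguments. The proof covers the whole subcritical range, dispenses with one of the two conditions on the number of modes, and gives a Lipschitz constant independent of that number.
\end{abstract}

\maketitle

\section{Introduction}

The surface quasi-geostrophic (SQG) equation models the temperature on the boundary of a rapidly rotating, stratified fluid. With dissipation and a time-independent source $f$, it reads
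\begin{equation}\label{sqg}
\partial_t\theta+\kappa\Lambda^\gamma\theta+u\cdot\nabla\theta=f,\qquad u=\Ri^\perp\theta .
\end{equation}
Here $\kappa>0$, $\Lambda=(-\Delta)^{1/2}$, and $\Ri^\perp$ is the Fourier multiplier with symbol $-ik^\perp/|k|$, where $k^\perp=(-k_2,k_1)$. We work with mean-zero functions on $\T^2=[-\pi,\pi]^2$, under periodic boundary conditions, in the \emph{subcritical} range $1<\gamma<2$. The mathematical study of the inviscid equation goes back to \cite{cmt}. In the subcritical range, \eqref{sqg} is globally well-posed \cite{cw}, has a global attractor $\A$ in $H^\sigma$ for every $\sigma>2-\gamma$ \cite{ju}, and has finitely many determining modes \cite{cd}.

\emph{Determining forms} were introduced by Foias, Jolly, Kravchenko and Titi \cite{fkjt1,fkjt2} for the two-dimensional Navier--Stokes equations (NSE). In the version of \cite{fkjt2}, a determining form is an ordinary differential equation (ODE) whose unknown is an entire low-mode trajectory $v$, and whose steady states are the projections of the trajectories on $\A$. Its vector field is built from a lifting map $W$. This map sends $v$ to the bounded solution $w$, defined for all time, of a companion equation in which the feedback term of \cite{aot} drives the low modes of $w$ towards $v$. The same scheme has been carried out for damped Schr\"odinger and Korteweg--de Vries equations \cite{jst1,jst2} and for the Rayleigh--B\'enard problem \cite{cjt}. For the NSE, the construction of $W$ by Galerkin approximation and energy estimates was streamlined in \cite{bfmt}.

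The determining form for \eqref{sqg} is due to Jolly, Martinez, Sadigov and Titi \cite[Theorem 1]{jmst}. The obstacle they face is a circularity. The feedback strength $\mu$ must be large compared with a norm of $w$, and the cut-off frequency $2^m$ must be large compared with $\mu$. However, the direct $L^p$ estimate for $w$ grows with $m$. They break the circle by a De Giorgi iteration involving the Littlewood--Paley square function, followed by a second round of $L^p$ and $H^\sigma$ estimates. The solution itself is produced by a viscous regularization, a Galerkin scheme and three passages to the limit, with estimates from \cite{jmt}.

We reprove this result, stated below as Theorem \ref{main}, without any a priori estimate for $w$. The idea is to regard the feedback as part of the linear operator. If $2^{\gamma m}\ge4\mu/\kappa$, this operator damps every Fourier mode at rate at least $\mu$ and smooths like $\kappa\Lambda^\gamma$. The nonlinearity loses only $\beta<\gamma$ derivatives in $H^\sigma$. On trajectories of size $G$, its contribution to Duhamel's formula therefore has a Lipschitz constant of order
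\[
\eps=\frac{G}{\mu}\Big(\frac{\mu}{\kappa}\Big)^{\beta/\gamma},
\]
whatever the value of $m$. The lower bound on $\mu$ imposed in \cite{jmst} is a smallness condition on $\eps$, so $W$ comes from a contraction. To see that there is no other bounded solution we use one $L^2$ estimate, which needs a bound on only one of the two solutions being compared.

The tools are classical. The Duhamel estimate is of Fujita--Kato type \cite{fk}; see \cite{cf} for its use in subcritical SQG. Finding bounded solutions as fixed points of an integral from $-\infty$ is the Lyapunov--Perron method. The closest use of it that we know is by Hale and Raugel \cite{hr}, who recover the high modes of a trajectory from its low modes; see also \cite[Section 3]{kkz}. The coercivity gained from the feedback is the mechanism of \cite{aot}. The analysis of the ODE, once $W$ is available, follows \cite{fkjt2,fjlt}. Our contribution is the observation that a contraction applies to the companion equation under the conditions of \cite{jmst}, which makes the a priori analysis of that paper unnecessary. The only result about \eqref{sqg} that we quote is Proposition \ref{ga}, on the attractor to which the theorem refers.

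Section \ref{prelim} collects notation and a product estimate. The theorem is stated in Section \ref{form} and proved in Section \ref{proof}, where Remark \ref{compare} matches its setting with that of \cite{jmst}.

\section{Preliminaries}\label{prelim}

Throughout, we fix
\begin{equation}\label{exponents}
1<\gamma<2,\qquad \sigma>2-\gamma,\qquad p\in[1,\infty]\ \text{ with }\ 1-\sigma<2/p<\gamma-1,
\end{equation}
and we set $\beta:=1+2/p$. Thus
\begin{equation}\label{beta}
1\le\beta<\gamma<2,\qquad \sigma+\beta>2 .
\end{equation}
Constants $C$ depend only on these exponents and on the Sobolev indices involved. They never depend on $\kappa$, $f$, or the parameters $\mu,m,R$ introduced below.

\subsection{Function spaces and spectral cut-off}
All wave vectors range over $\Z^2\setminus\{0\}$. For $r\in\R$, let $V_r$ be the space of real distributions $g=\sum_k\hat g(k)e^{ik\cdot x}$ with
\[
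\nm{g}{r}^2:=\sum_k|k|^{2r}|\hat g(k)|^2<\infty ,
\]
and write $\langle g,h\rangle=\sum_k\hat g(k)\hat h(-k)$. Let $Y_r:=C_b(\R;V_r)$, with the supremum norm.

For $m\ge2$, let $S_m$ be a Fourier multiplier whose symbol $\chi_m$ is even and satisfies
\begin{equation}\label{chi}
0\le\chi_m\le1,\qquad \chi_m(k)=1\ \text{ for }|k|\le2^{m-1},\qquad \chi_m(k)=0\ \text{ for }|k|\ge2^m .
\end{equation}
The Littlewood--Paley operator $S_m$ of \cite{jmst} is one example, and the sharp cut-off at $2^{m-1}$ is another. Clearly
\begin{equation}\label{bern}
\nm{S_mg}{\sigma}\le2^{bm}\nm{g}{\sigma-b},\qquad b\ge0 .
\end{equation}

\subsection{Inequalities for the nonlinear term}
The next lemma is the standard product law in Sobolev spaces.

\begin{lemm}\label{product}
Suppose that $a+b+c>1$ and that $a+b$, $b+c$, $a+c$ are nonnegative. Then
\[
\sum_{j+k+l=0}|\hat g(j)|\,|\hat h(k)|\,|\hat\phi(l)|\le C\nm{g}{a}\nm{h}{b}\nm{\phi}{c}.
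\]
\end{lemm}

\begin{proof}
By symmetry it is enough to sum over $|j|\le|k|\le|l|$. There $|l|\le2|k|$, so
\[
|j|^{-a}|k|^{-b}|l|^{-c}\le C|j|^{-a}|k|^{-b-c}\le C|j|^{-a-b-c}.
\]
Put $x_j=|j|^a|\hat g(j)|$, $y_k=|k|^b|\hat h(k)|$ and $z_l=|l|^c|\hat\phi(l)|$. The sum is at most
$C\sum_j|j|^{-a-b-c}x_j\sum_{k\ne-j}y_kz_{-j-k}$. Apply the Cauchy--Schwarz inequality in $k$ and then in $j$, using $\sum_j|j|^{-2(a+b+c)}<\infty$.
\end{proof}

For $g,h\in V_0$, let $B(g,h):=\nabla\cdot(h\,\Ri^\perp g)$, so that the nonlinearity in \eqref{sqg} is $B(\theta,\theta)$. For a trigonometric polynomial $\phi$,
\begin{equation}\label{tri}
\langle B(g,h),\phi\rangle=\sum_{j+k+l=0}\frac{j^\perp\cdot k}{|j|}\,\hat g(j)\hat h(k)\hat\phi(l).
\end{equation}
Since $j^\perp\cdot k=-j^\perp\cdot l$, the coefficient in \eqref{tri} has modulus at most $\min\{|k|,|l|\}$ and changes sign when $k$ and $l$ are exchanged.

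\begin{coro}
For $r\ge\sigma$,
\begin{equation}\label{B1}
\nm{B(g,h)}{r-\beta}\le C\nm{g}{r}\nm{h}{r}.
\end{equation}
Moreover, $B:V_1\times V_1\to V_{-1}$ is bounded, and for $g,h\in V_1$,
\begin{equation}\label{B2}
\langle B(g,h),h\rangle=0,\qquad |\langle B(g,h),g\rangle|\le C\nm{h}{\sigma}\nm{g}{\beta/2}^2 .
\end{equation}
\end{coro}

\begin{proof}
For \eqref{B1}, bound the coefficient by $|l|$ and apply Lemma \ref{product} to $(g,h,\Lambda\phi)$ with indices $(r,r,\beta-1-r)$. These are admissible because $r+\beta-1>1$, $r>0$ and $\beta-1\ge0$. The conclusion follows by duality.

For the rest, bound the coefficient by $|k|$ and apply the lemma to $(g,\Lambda h,\phi)$. The indices $(1,0,1)$ show that \eqref{tri} is bounded and absolutely convergent on $V_1\times V_1\times V_1$. Antisymmetry then gives the identity in \eqref{B2}. The indices $(\beta/2,\sigma-1,\beta/2)$ give the inequality. They are admissible because $\sigma+\beta-1>1$ and $\sigma-1+\beta/2>1-\beta/2>0$.
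\end{proof}

\subsection{The global attractor}
All equations are understood in the sense of distributions. We recall the following from Ju \cite{ju}; the $L^2$ bound is the usual consequence of the energy inequality.

\begin{prop}\label{ga}
Let $f\in V_{\sigma-\gamma/2}\cap L^p$. Then \eqref{sqg} generates a semigroup on $V_\sigma$ whose orbits are continuous in $V_\sigma$. It has a compact global attractor $\A\subset V_\sigma$, which is the maximal bounded invariant set. Every $\theta\in\A$ satisfies $\nm{\theta}{0}\le F:=\kappa^{-1}\nm{f}{-\gamma/2}$.
\end{prop}

We write $\Theta:=\max_{\theta\in\A}\nm{\theta}{\sigma}$, and note that
\begin{equation}\label{traj}
\text{the trajectories on $\A$ are exactly the solutions of \eqref{sqg} in $Y_\sigma$.}
\end{equation}
Indeed, by maximality it suffices to know that solutions in $C([0,T];V_\sigma)$ are determined by their initial data. Let $\delta$ be the difference of two such solutions, both bounded by $M$, with $\delta(0)=0$. Duhamel's formula, \eqref{B1} and the inequality $|k|^\beta e^{-\kappa t|k|^\gamma}\le C(\kappa t)^{-\beta/\gamma}$ give
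\[
\sup_{[0,t]}\nm{\delta}{\sigma}\le CM\kappa^{-\beta/\gamma}t^{1-\beta/\gamma}\sup_{[0,t]}\nm{\delta}{\sigma}.
\]
So $\delta$ vanishes on an interval of fixed length, and we can iterate.

\section{The determining form}\label{form}

The two spaces of trajectories are $Y:=Y_\sigma$ and $X:=C^1_b(\R;S_mV_\sigma)$, the latter with norm
\[
\nm{v}{X}:=\nm{v}{Y}+2^{-(2+\sigma)m}\nm{v'}{Y},\qquad {}'=d/ds .
\]
The space $S_mV_\sigma$ is finite-dimensional. We denote by $\B^\rho_X(v)$ the open ball in $X$ with centre $v$ and radius $\rho$. Given $\mu>0$ and $v\in X$, the companion equation is
\begin{equation}\label{comp}
\partial_sw+\kappa\Lambda^\gamma w+B(w,w)=f-\mu(S_mw-v),\qquad s\in\R .
\end{equation}
We shall solve it for $v\in\B_X^{4R}(0)$. The following variant of \cite[Proposition 3.1]{jmst} shows that one radius $R$, independent of $m$ and $\mu$, accommodates the whole attractor.

\begin{prop}\label{radius}
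If $R>0$ and $R\ge\max\{\Theta,\kappa F+F^2\}$, then $S_m\theta\in\B^{4R}_X(0)$ for every trajectory $\theta$ on $\A$.
\end{prop}

\begin{proof}
We have $\theta'=(f-\kappa\Lambda^\gamma\theta)-B(\theta,\theta)$. The first term has norm at most $2\kappa F$ in $V_{-2}$. The $k$th Fourier coefficient of the second is at most $|k|F^2$ in modulus, and fewer than $4^{m+1}$ wave vectors satisfy $|k|<2^m$. With \eqref{bern}, this gives $\nm{S_m\theta'}{\sigma}\le2^{(2+\sigma)m}(2\kappa F+2F^2)$. Hence $\nm{S_m\theta}{X}\le3R$.
\end{proof}

Fix a steady state $\theta^*\in\A$ of \eqref{sqg}, and put $v^*:=S_m\theta^*$. Let $W(v)$ denote the solution of \eqref{comp} in $Y$. The determining form is
\begin{equation}\label{df}
\frac{dv}{d\tau}=-\nm{v-S_mW(v)}{X}^2\,(v-v^*),\qquad v(0)=v_0\in\B_X^{4R}(0).
\end{equation}

\begin{thm}[cf.\ {\cite[Theorem 1]{jmst}}]\label{main}
Assume the Standing Hypotheses of Section \ref{proof}. Then for each $v\in\B_X^{4R}(0)$, equation \eqref{comp} has exactly one solution $W(v)$ in $Y$, and the following hold.
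\begin{enumerate}[(i)]
\item The right-hand side of \eqref{df} is Lipschitz from $\B^{4R}_X(0)$ to $X$. In particular, \eqref{df} is an ODE with unique local solutions.
\item The ball $\B_X^{3R}(v^*)$ lies in $\B^{4R}_X(0)$ and is forward invariant. For $v_0$ in this ball, the solution exists and is unique for all $\tau\ge0$.
\item Each such solution converges in $X$, as $\tau\to\infty$, to a steady state of \eqref{df}.
\item An element $v\in\B^{4R}_X(0)$ is a steady state of \eqref{df} if and only if $v=S_m\theta$ for a trajectory $\theta$ on $\A$. In that case $\theta=W(v)$.
\end{enumerate}
\end{thm}

For $R$ as in Proposition \ref{radius}, part (iv) says that $S_m$ is a bijection from the set of all trajectories on $\A$ onto the set of steady states of \eqref{df}, with inverse $W$.

\section{Proof of existence of the determining form}\label{proof}

\begin{sett}
\leavevmode
\begin{enumerate}[(H1)]
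\item The exponents satisfy \eqref{exponents}, and $f\in V_{\sigma-\gamma/2}\cap L^p$ is time-independent.
\item $R>0$ and $\nm{S_m\theta^*}{\sigma}\le R$.
\item With $G:=\max\{R,\nm{\theta^*}{\sigma}\}$ and a sufficiently large $c_0=c_0(\gamma,\sigma,p)$,
\[
\mu\ge c_0\,\kappa\Big(\frac G\kappa\Big)^{\gamma/(\gamma-1-2/p)} .
\]
\item $2^{\gamma m}\ge4\mu/\kappa$.
\end{enumerate}
\end{sett}

These can be met by choosing $R$ as in Proposition \ref{radius}, then $\mu$, then $m$. Hypothesis (H3) is equivalent to
\begin{equation}\label{eps}
\eps:=\frac G\mu\Big(\frac\mu\kappa\Big)^{\beta/\gamma}\le c_0^{-(1-\beta/\gamma)},
\end{equation}
so we may take $\eps\le1$ to be as small as we please in terms of $\gamma,\sigma,p$.

\begin{rmk}\label{compare}
The setting differs from the one printed in \cite{jmst} in three respects. We refer to the numbering of the arXiv version.

(a) There $X$ is built on $S_{m-1}V_\sigma$ and the feedback is $\mu S_m(w-v)$. On that subspace $S_mv=v$, so the companion equation and the vector field coincide with ours. We use the larger space because $S_m\theta^*$ need not lie in $S_{m-1}V_\sigma$. When it does, the smaller space is invariant under \eqref{df}, and Theorem \ref{main} restricts to it.

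(b) There $R=C(1+\kappa)(1+F)^2$. We allow any $R$ satisfying (H2). This hypothesis is equivalent to the inclusion of balls asserted in (ii), and it is used only for that inclusion.

(c) There the condition on $\mu$ is (H3) with $G_{L^p}=\mu^{-1}\nm{f}{L^p}+\Theta_{H^\sigma}$ in place of $G$, where $\Theta_{H^\sigma}$ is the radius of an absorbing ball. That radius also serves as a bound for all $v\in\B_X^{4R}(0)$; see the term $III$ in the proof of \cite[Proposition 5.6]{jmst}. In other words, it is taken with $R\le C\Theta_{H^\sigma}$, which is possible because every larger ball is absorbing. We read the hypothesis in the same way. Then $G\le CG_{L^p}$, so their condition implies (H3). Finally, (H4) is the first of their two conditions on $m$, and we do not need the second.
\end{rmk}

\subsection{The linear equation}
Let $L:=\kappa\Lambda^\gamma+\mu S_m$. Its symbol satisfies
\begin{equation}\label{symbol}
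\ell(k):=\kappa|k|^\gamma+\mu\chi_m(k)\ge\max\{\mu,\kappa|k|^\gamma\},
\end{equation}
because $\chi_m(k)=1$ for $|k|\le2^{m-1}$, while $\kappa|k|^\gamma\ge\mu$ for $|k|>2^{m-1}$ by (H4).

\begin{lemm}\label{linear}
Let $r\in\R$, $0\le b<\gamma$ and $g\in Y_r$. Then
\[
(Kg)(s):=\int_0^\infty e^{-tL}g(s-t)\,dt
\]
is the only solution of $w'+Lw=g$ with bounded Fourier coefficients, and
\begin{equation}\label{K}
\nm{Kg}{Y_r}\le\frac1\mu\nm{g}{Y_r},\qquad
\nm{Kg}{Y_{r+b}}\le\frac C\mu\Big(\frac\mu\kappa\Big)^{b/\gamma}\nm{g}{Y_r}.
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{symbol}, we have $e^{-t\ell(k)}\le e^{-\mu t}$ and
\[
|k|^be^{-t\ell(k)}\le e^{-\mu t/2}\,|k|^be^{-\kappa t|k|^\gamma/2}\le Ce^{-\mu t/2}(\kappa t)^{-b/\gamma}.
\]
Integration in $t$ gives \eqref{K}, and dominated convergence gives continuity in $s$. The $k$th coefficient of $Kg$ is the only bounded solution of $y'+\ell(k)y=\hat g(k)$.
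\end{proof}

\subsection{Existence of the map $W$}
By \eqref{B1} and Lemma \ref{linear}, a function $w\in Y$ solves \eqref{comp} if and only if
\begin{equation}\label{fixed}
w=\Phi_v(w):=K\big(f+\mu v-B(w,w)\big).
\end{equation}
The map $\Phi_v$ sends $Y$ to $Y$, by \eqref{K} with $b=\gamma/2$ for $f$ and with $b=\beta$ for $B(w,w)$.

\begin{prop}[Existence]\label{exist}
For each $v\in\B^{4R}_X(0)$, equation \eqref{comp} has a solution $W(v)\in Y$, and
\begin{equation}\label{Wbounds}
\nm{W(v)}{Y}\le11G,\qquad \nm{W(v_1)-W(v_2)}{Y}\le2\nm{v_1-v_2}{Y}.
\end{equation}
\end{prop}

\begin{proof}
Let $D:=\{w\in Y:\nm{w-\theta^*}{Y}\le10G\}$. Elements of $D$ have norm at most $11G$. For $w_1,w_2\in D$, write
\[
B(w_1,w_1)-B(w_2,w_2)=B(w_1,w_1-w_2)+B(w_1-w_2,w_2).
\]
By \eqref{B1} and \eqref{K} with $b=\beta$, the image of this difference under $K$ has norm at most $C\eps\nm{w_1-w_2}{Y}$ in $Y$. We take $c_0$ so large that $C\eps\le1/2$. Then for all $v_1,v_2\in X$,
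\begin{equation}\label{contr}
\nm{\Phi_{v_1}(w_1)-\Phi_{v_2}(w_2)}{Y}\le\nm{v_1-v_2}{Y}+\tfrac12\nm{w_1-w_2}{Y}.
\end{equation}
The steady state $\theta^*$ solves \eqref{comp} with $v=v^*$, so $\Phi_{v^*}(\theta^*)=\theta^*$. For $v\in\B^{4R}_X(0)$ we have $\nm{v-v^*}{Y}\le5G$. Hence \eqref{contr} gives $\nm{\Phi_v(w)-\theta^*}{Y}\le5G+5G$ for every $w\in D$. Thus $\Phi_v$ is a contraction of $D$ into itself, and we let $W(v)$ be its fixed point. The Lipschitz bound is \eqref{contr} with $w_i=W(v_i)$.
\end{proof}

\begin{prop}[Uniqueness]\label{unique}
For $v\in\B^{4R}_X(0)$, the function $W(v)$ is the only solution of \eqref{comp} in $Y$.
\end{prop}

\begin{proof}
We first check that every solution $w\in Y$ belongs to $Y_1$. In \eqref{fixed}, the term $Kf=L^{-1}f$ lies in $V_{\sigma+\gamma/2}\subset V_1$, and $Kv$ has finitely many modes. Fix $b\in(\beta,\gamma)$. If $w\in Y_r$ with $r\ge\sigma$, then $KB(w,w)\in Y_{r+b-\beta}$ by \eqref{B1} and \eqref{K}. So $w\in Y_{\min\{1,\,r+b-\beta\}}$, and finitely many steps give $w\in Y_1$.

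Now let $w\in Y$ be any solution, and put $\delta=w-W(v)$. Then
\[
\delta'+L\delta+B(w,\delta)+B(\delta,W(v))=0 .
\]
Since $\delta\in Y_1$ and $\delta'\in Y_{-1}$, we may pair this equation with $\delta$. By \eqref{B2}, the term containing $w$ drops out, and \eqref{Wbounds} gives
\[
\frac12\frac{d}{ds}\nm{\delta}{0}^2+\langle L\delta,\delta\rangle\le CG\nm{\delta}{\beta/2}^2 .
\]
By \eqref{eps} and \eqref{symbol},
\begin{equation}\label{interp}
G|k|^\beta=\eps\,\mu^{1-\beta/\gamma}\big(\kappa|k|^\gamma\big)^{\beta/\gamma}\le\eps\,\ell(k).
\end{equation}
The right-hand side of the energy inequality is therefore at most $C\eps\langle L\delta,\delta\rangle\le\frac12\langle L\delta,\delta\rangle$, for $c_0$ large. Using $\ell(k)\ge\mu$, we obtain $\nm{\delta(s)}{0}^2\le e^{-\mu(s-s_0)}\nm{\delta(s_0)}{0}^2$ for $s_0<s$. As $\delta$ is bounded, letting $s_0\to-\infty$ shows that $\delta=0$.
\end{proof}

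\subsection{Lipschitz property}
It remains to control the time derivative that appears in the norm of $X$.

\begin{prop}\label{lip}
The map $S_mW$ sends $\B^{4R}_X(0)$ into $X$, and
\[
\nm{S_mW(v_1)-S_mW(v_2)}{X}\le C(1+\kappa)\nm{v_1-v_2}{Y}.
\]
\end{prop}

\begin{proof}
For $w=W(v)$, the derivative $S_mw'=S_m(f+\mu v-Lw-B(w,w))$ belongs to $Y$ by \eqref{bern} and \eqref{B1}. So $S_mw\in X$. Let $w_i=W(v_i)$, $\delta=w_1-w_2$ and $\zeta=v_1-v_2$. Then
\[
\delta'=\mu\zeta-L\delta-B(w_1,\delta)-B(\delta,w_2).
\]
Apply $S_m$ and use \eqref{bern}, \eqref{B1} and \eqref{Wbounds} to get
\[
\nm{S_m\delta'}{Y}\le C\big(\mu+\kappa2^{\gamma m}+G2^{\beta m}\big)\nm{\zeta}{Y}.
\]
Here $\mu\le\kappa2^{\gamma m}$ by (H4), and $G2^{\beta m}\le\kappa2^{\gamma m}$ by \eqref{interp} at $k=(2^m,0)$. Since $\gamma<2+\sigma$ and $\nm{S_m\delta}{Y}\le2\nm{\zeta}{Y}$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
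The map $W$ is well defined by Propositions \ref{exist} and \ref{unique}. Put $q(v):=\nm{v-S_mW(v)}{X}$ and $\mathcal F(v):=-q(v)^2(v-v^*)$.

\smallskip
(i) By Proposition \ref{lip}, $q$ is Lipschitz on $\B^{4R}_X(0)$, and hence bounded there. So $\mathcal F$ is a product of bounded Lipschitz maps, and Picard's theorem applies.

\smallskip
(ii) The inclusion holds because $\nm{v^*}{X}=\nm{S_m\theta^*}{\sigma}\le R$. As observed in \cite{fjlt}, a solution of \eqref{df} satisfies
\[
v(\tau)=v^*+\lambda(\tau)(v_0-v^*),\qquad \lambda(\tau)=\exp\Big(-\int_0^\tau q(v(t))^2\,dt\Big)\in(0,1].
\]
It therefore stays on the segment from $v^*$ to $v_0$. This segment is a compact subset of $\B^{3R}_X(v^*)$, so the ball is forward invariant and the solution is global.

\smallskip
(iii) The function $\lambda$ is nonincreasing, so $v(\tau)$ converges to a point $v_\infty$ of the segment. By continuity,
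\[
\mathcal F(v_\infty)=\lim_{\tau\to\infty}\int_\tau^{\tau+1}\mathcal F(v(t))\,dt=\lim_{\tau\to\infty}\big(v(\tau+1)-v(\tau)\big)=0 .
\]

(iv) Suppose that $v=S_m\theta\in\B^{4R}_X(0)$ for a trajectory $\theta$ on $\A$. Then $\theta\in Y$ solves \eqref{comp}, so $\theta=W(v)$ by Proposition \ref{unique}. Hence $q(v)=0$, and $v$ is a steady state.

Conversely, suppose that $\mathcal F(v)=0$. Then either $v=S_m\theta^*$, which has the required form, or $v=S_mW(v)$. In the second case the feedback term in \eqref{comp} vanishes. Then $W(v)$ is a solution of \eqref{sqg} in $Y$, and by \eqref{traj} it is a trajectory on $\A$. \qed

\end{document}
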